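\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\HH}{\mathfrak H}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

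\title[Converse theorems for mock period functions]{Converse theorems for mock period functions and an exact mock Eichler-Shimura isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Diamantis and Raum showed that the generating series of the non-critical $L$-values of a cusp form of weight $k$ is a mock period function, and they described all mock period functions modulo a space of infinite dimension. We remove this ambiguity in two ways. First, we prove for $k\ge4$ that a bound $O(y^{-k/2}\om(y))$ singles out these generating series, up to multiples of $1/z$, if and only if $\om$ satisfies Osgood's condition. Second, we construct a canonical Hecke equivariant lift of all period polynomials and characterize it by its eigenvalues and the bound $o(y^{-k/2})$, which is also optimal. Both characterizations extend to higher level and to all integral weights $k\ge2$.
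\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the Eichler-Shimura relations, which govern the critical values of modular $L$-functions, also determine the non-critical values. We begin with the two constructions involved.

Let $k\ge4$ be even, let $\G:=\SL(\Z)$, and let $S_k\subset M_k$ be the spaces of cusp forms and of modular forms of weight $k$ for $\G$. We write $z=x+iy$ for a point of the upper half-plane $\HH$ and $q:=e^{2\pi iz}$. The critical values $L_f(1),\dots,L_f(k-1)$ of $f\in S_k$ are, up to elementary factors, the coefficients of
\[
r_f(X):=\int_0^{i\infty}f(w)(w-X)^{k-2}\,dw.
\]
Let $V_{k-2}$ be the space of polynomials of degree at most $k-2$, and put $S:=\mat0{-1}10$, $T:=\mat1101$, $U:=TS$. Then $r_f$ lies in the subspace $W_{k-2}$ annihilated by $1+S$ and $1+U+U^2$ in weight $2-k$. Conversely, the Eichler-Shimura isomorphism (see \cite{KZ}) writes each element of $W_{k-2}$ uniquely as $r_f(X)+r_g(-X)+a(X^{k-2}-1)$.

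For the non-critical values, Choie and Diamantis \cite{CD} introduced the generating series
\[
r_{f,2}(z):=\int_0^{i\infty}\frac{F_f(w)}{(wz-1)^k}\,dw,\qquad F_f(w):=\int_w^{i\infty}f(\tau)(\tau-w)^{k-2}\,d\tau .
\]
Its $m$-th derivative tends to an elementary multiple of $L_f(k+m)$ as $z\to0$. Bringmann, Diamantis and Raum \cite{BDR} related it to the space
\[
W_{k,2}:=\left\{P:\HH\to\C;\ \xi_k(P)\in V_{k-2},\ P|_k(1+S)=P|_k\left(1+U+U^2\right)=0\right\},
\]
where $\xi_k:=2iy^k\overline{\partial/\partial\bar z}$. Each $P\in W_{k,2}$ is uniquely the sum of a holomorphic function $P^+$ and an integral $\int_{-\bar z}^{i\infty}Q(w)(w+z)^{-k}dw$ with $Q\in V_{k-2}$. The functions $P^+$ are the \emph{mock period functions}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{BDR}}]\label{thm:BDR}
For $f\in S_k$, the space $W_{k,2}$ contains
\[
\widehat r_{f,2}(z):=r_{f,2}(z)-\int_{-\bar z}^{i\infty}\frac{r_f(w)}{(w+z)^k}\,dw.
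\]
Each of its elements has the form $\widehat r_{f,2}+\widehat r^{\,*}_{g,2}+F|_k(S-1)$ with unique $f,g\in S_k$ and a periodic function $F$. Here $\widehat r^{\,*}_{g,2}$ is obtained by regularized integration from a harmonic Maass form attached to $g$.
\end{theorem}

Unlike its classical model, this description does not recover the $L$-values. The function $F$ may be any holomorphic $q$-series, so by the Borel-Ritt theorem the last term can have any prescribed asymptotic power series as $z\to0$ along the imaginary axis. Moreover, $\widehat r^{\,*}_{g,2}$ depends on the choice of the harmonic Maass form.

Our \emph{first} result identifies the growth conditions that remove this ambiguity. A \emph{gauge} is a non-decreasing function $\om:(0,1]\to(0,\infty)$ for which $\om(y)/y$ is non-increasing. We set
\[
W_{k,2}^\om:=\left\{P\in W_{k,2};\ y^{k/2}P^+(z)=O(\om(y))\text{ for }x\in\R,\ 0<y\le1\right\}.
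\]
The role of $X^{k-2}-1$ is played by $\widehat e_k:=(2iy)^{1-k}|_k(1-S)$, whose holomorphic part is $1/z$.

\begin{theorem}\label{thm:A}
Let $k\ge4$ be even and let $\om$ be a gauge.
\begin{enumerate}
\item[i)] Suppose that $\om$ satisfies Osgood's condition
\begin{equation}\label{osgood}
\int_0^1\frac{dy}{\om(y)}=\infty .
\end{equation}
Then $(f,a)\mapsto\widehat r_{f,2}+a\,\widehat e_k$ is an isomorphism of $S_k\oplus\C$ onto $W_{k,2}^\om$.
\item[ii)] If \eqref{osgood} fails, then $W_{k,2}^\om$ contains an infinite-dimensional space of holomorphic functions, and $\xi_k$ maps $W^\om_{k,2}$ onto $W_{k-2}$.
\end{enumerate}
\end{theorem}

For example, a mock period function that is $O(y^{1-k/2}\log(2/y))$ equals $r_{f,2}+a/z$, and this becomes false if the logarithm is raised to any power greater than $1$. The bounded mock period functions are exactly the $r_{f,2}$. Under \eqref{osgood} the map $\xi_k$ is injective on $W^\om_{k,2}$, so the critical values, the period relations and the growth condition together determine all the values $L_f(k+m)$.

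Our \emph{second} result keeps both copies of $S_k$ in Theorem \ref{thm:BDR}. We replace $\widehat r^{\,*}_{g,2}$ by
\[
\widehat s_g(z):=\frac1{k-1}\int_0^1g(tz)\,\frac{1-t^{k-1}}{1-t}\,dt-\int_{-\bar z}^{i\infty}\frac{r_g(-w)}{(w+z)^k}\,dw ,
\]
which involves no choice and no regularization. The Hecke operators act on $W_{k,2}$ (see Section \ref{sec:hecke}). Let $W_{k,2}^{\rm cl}$ be the sum of the generalized eigenspaces for those systems of eigenvalues that occur in $M_k$.

\begin{theorem}\label{thm:B}
Let $k\ge4$ be even. An element $P\in W^{\rm cl}_{k,2}$ satisfies $P^+(z)=o(y^{-k/2})$ as $y\to0$, uniformly in $x$, if and only if
\[
P=\widehat r_{f,2}+\widehat s_g+a\,\widehat e_k
\]
with $f,g\in S_k$ and $a\in\C$. These are unique, and the maps $f\mapsto\widehat r_{f,2}$ and $g\mapsto\widehat s_g$ commute with the Hecke operators. If $o$ is replaced by $O$, then the system of eigenvalues of each eigenform in $S_k$ occurs with infinite multiplicity.
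\end{theorem}

We prove the characterization in Theorem \ref{thm:A} for every subgroup of finite index, and that in Theorem \ref{thm:B} for $\G_1(N)$, in all integral weights $k\ge2$ (Theorems \ref{thm:rigid} and \ref{thm:hecke}). Osgood's condition is necessary for all $k\ge3$. In weight $2$ we do not determine the exact threshold: for $\om(y)\asymp y\log^\beta(2/y)$, the characterization holds if $\beta\le1$ and fails if $\beta>2$.

The closest earlier result known to us is due to Bruggeman, Choie and Diamantis \cite[Theorem D]{BCD}. For cofinite groups with cusps and integral weights at least $2$, they identify the automorphic forms without constant terms with a parabolic cohomology group whose coefficients are analytic boundary germs of harmonic functions. We borrow the kernel \eqref{kernel} from that work. Their coefficient modules presuppose analytic continuation across the boundary. Here nothing is assumed on the real line, and the continuation is a consequence of a growth bound. The model for such converse theorems is the theory of period functions of Maass forms \cite{LZ,BLZ}, where forms are also recovered by summing a cocycle around a large polygon. Iteration of period relations along continued fractions goes back to Manin \cite{Ma}; see \cite{BD} for a recent analytic use. Finally, the uniqueness in Theorem \ref{thm:A} resembles Stevens' control theorem for $p$-adic modular symbols \cite{PS}.

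Section \ref{sec:symb} contains the explicit constructions. In Section \ref{sec:farey} we show that Osgood's condition is equivalent to a covering property of Farey arcs. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:ES} and \ref{sec:hecke}, and the last section restates Theorem \ref{thm:A} in terms of parabolic cohomology.

\section{Modular symbols and periods of cusp forms}\label{sec:symb}

From now on $\G'\subset\G$ has finite index and $k\ge2$ is an integer, even if $-1\in\G'$. For real $M=\mat abcd$ with positive determinant we put $F|_mM(z):=(\det M)^{m/2}(cz+d)^{-m}F(Mz)$. For distinct cusps $a,b\in\PP(\Q)$, we denote by $[a,b]$ the positively oriented arc of $\PP(\R)$ from $a$ to $b$. Hyperbolic distance is written $\dist$. A gauge is extended by $\om(y):=\om(1)$ for $y>1$. It satisfies $\om(ty)\le\max(1,t)\om(y)$, and $y\ll\om(y)$ for $y\le1$.

Let $\mathcal V_k$ be the space of smooth functions $P$ on $\HH$ with $\xi_k(P)\in V_{k-2}$. It is convenient to replace $\xi_k$ by the linear map $\sigma:\mathcal V_k\to V_{k-2}$ defined by
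\[
\frac{\partial P}{\partial\bar z}=\frac{(\sigma P)(\bar z)}{(z-\bar z)^k}.
\]
Thus $\xi_k(P)(z)$ is a constant multiple of $\overline{(\sigma P)(\bar z)}$, and $\sigma(P|_kM)=(\sigma P)|_{2-k}M$. For $Q\in V_{k-2}$, and $c$ in the closed lower half-plane or $c=\infty$, set
\[
J_cQ(z):=\int_c^{\bar z}\frac{Q(u)}{(z-u)^k}\,du .
\]
Differentiation and a change of variables give
\begin{equation}\label{J}
\sigma J_cQ=Q,\qquad (J_{Mc}Q)|_kM=J_c\left(Q|_{2-k}M\right).
\end{equation}
Since $J_\infty Q(z)=\int_{-\bar z}^{i\infty}Q(-w)(w+z)^{-k}dw$, the holomorphic part of $P$ is $P^+=P-J_\infty\sigma P$.

We use modular symbols in the form given by Ash and Stevens \cite{AS}. A \emph{symbol} with values in a $\G'$-module is a family $(P_{a,b})$, indexed by pairs of cusps, such that
\[
P_{a,b}+P_{b,c}=P_{a,c},\qquad P_{\g a,\g b}|\g=P_{a,b}\quad(\g\in\G').
\]
We refer to the second property as \emph{equivariance}, also for families indexed by one cusp.

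\begin{definition}
Let $W_{k,2}(\G')$ and $W_{k-2}(\G')$ be the spaces of symbols with values in $\mathcal V_k$ and $V_{k-2}$. For $P\in W_{k,2}(\G')$ and $\delta\in\G$ put
\[
P^\delta:=P_{\delta0,\delta\infty}|_k\delta,\qquad p^\delta:=(P^\delta)^+ .
\]
These depend only on $\G'\delta$. We say that $P\in W_{k,2}^\om(\G')$ if every $y^{k/2}p^\delta$ is $O(\om(y))$ for $y\le1$, and that $P\in W^o_{k,2}(\G')$ if every $y^{k/2}p^\delta$ tends to $0$ with $y$, in both cases uniformly in $x$.
\end{definition}

For $\G'=\G$, Manin's presentation \cite{Ma} shows that $P\mapsto P_{0,\infty}$ identifies these spaces with those of the introduction.

\begin{lemma}\label{lem:disc}
In the definition of $W^\om_{k,2}(\G')$ it suffices to require the bound for $|z|\le1$.
\end{lemma}

\begin{proof}
From $P^{\delta S}=-P^\delta|_kS$ and \eqref{J} we get
\[
p^\delta=-p^{\delta S}|_kS^{-1}+(J_0-J_\infty)\sigma P^\delta .
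\]
The last term is a polynomial in $1/z$. For $|z|\ge1$ and $y\le1$ it follows that $y^{k/2}p^\delta\ll\om(y/|z|^2)+y^{k/2}\ll\om(y)$.
\end{proof}

Let $S_k^+:=S_k(\G')$, and let $S_k^-$ consist of the functions $\tau\mapsto\overline{f(\bar\tau)}$ on the lower half-plane, with $f\in S_k^+$. For $h\in S_k^\pm$, and for an equivariant family $v=(v_a)$ in $V_{k-2}$, put
\[
Q^h_{a,b}(u):=\int_a^bh(\tau)(\tau-u)^{k-2}\,d\tau,\qquad Q^v_{a,b}:=v_b-v_a .
\]
Paths of integration lie in the domain of $h$ and approach cusps non-tangentially. Since $v_a$ is fixed by a parabolic element that fixes $a$, we have
\begin{equation}\label{v}
v_{r/c}(u)=\beta_{r,c}\,(cu-r)^{k-2}\qquad(\gcd(r,c)=1),
\end{equation}
where the constants $\beta_{r,c}$ take finitely many values.

\begin{theorem}[Eichler-Shimura]\label{thm:ES}
Each $Q\in W_{k-2}(\G')$ equals $Q^h+Q^g+Q^v$ with unique $h\in S_k^-$ and $g\in S_k^+$. The family $v$ is unique if $k\ge3$.
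\end{theorem}

This is the isomorphism between $S_k^-\oplus S_k^+$ and parabolic cohomology \cite[Theorem 8.4]{Sh}, applied to the parabolic cocycle $\g\mapsto Q_{\g^{-1}\infty,\infty}$. If that cocycle equals $v_\infty|_{2-k}(1-\g)$, then $Q=Q^v$ with $v_a:=v_\infty+Q_{\infty,a}$.

To lift the three summands to $\mathcal V_k$, we use
\begin{equation}\label{kernel}
K_u(z,\tau):=\frac1{(k-1)(\tau-z)}\left(\frac{\tau-u}{z-u}\right)^{k-1},\qquad K_\infty(z,\tau):=\frac1{(k-1)(\tau-z)} .
\end{equation}
When $M$ acts on $u,z,\tau$ simultaneously, this kernel has weight $k$ in $z$ and weight $2-k$ in $\tau$. As $\partial_uK_u=(\tau-u)^{k-2}(z-u)^{-k}$, we have
\begin{equation}\label{JK}
J_c\left[(\tau-\cdot\,)^{k-2}\right](z)=K_{\bar z}(z,\tau)-K_c(z,\tau).
\end{equation}
In particular, the right side is a polynomial in $\tau$. For $h\in S_k^-$ and $g\in S_k^+$ we define
\begin{gather*}
C^h_{a,b}(z):=\int_a^bh(\tau)K_{\bar z}(z,\tau)\,d\tau,\qquad B^v_{a,b}:=J_bv_b-J_av_a,\\
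D^g_{a,b}:=\Phi^g_b-\Phi^g_a,\qquad\text{where}\quad\Phi_a^g(z):=\int_z^ag(\tau)\,(K_{\bar z}-K_a)(z,\tau)\,d\tau .
\end{gather*}
The transformation law of the kernel gives, for rational $M$,
\begin{equation}\label{equiv}
C^h_{Ma,Mb}|_kM=C_{a,b}^{h|_kM},\qquad D^g_{Ma,Mb}|_kM=D_{a,b}^{g|_kM}.
\end{equation}

\begin{proposition}\label{prop:lifts}
The families $C^h$, $D^g$, $B^v$ belong to $W_{k,2}(\G')$, and $\sigma$ maps them to $Q^h$, $Q^g$, $Q^v$. Moreover:
\begin{enumerate}
\item[i)] The functions $p^\delta$ of $C^h$ are bounded on $\HH$.
\item[ii)] We have $D^g\in W^\om_{k,2}(\G')$ for $\om(y)=\sqrt y$.
\item[iii)] The functions $p^\delta$ of $B^v$ are multiples of $1/z$, and they all vanish only if $v=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Additivity is clear, and equivariance follows from \eqref{J} and \eqref{equiv}. By \eqref{JK},
\begin{equation}\label{holparts}
C^h_{a,b}-J_bQ^h_{a,b}=\int_a^bh\,K_b\,d\tau,\qquad D^g_{a,b}-J_bQ^g_{a,b}=\int_z^ag\,(K_a-K_b)\,d\tau .
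\end{equation}
Both are holomorphic in $z$, which together with \eqref{J} gives the images under $\sigma$. By \eqref{equiv} we may assume $\delta=1$ in i) and ii). Then i) follows from $|\tau-z|\ge|\tau|$ on the negative imaginary axis.

For ii), formula \eqref{holparts} reads
\begin{equation}\label{s}
(D^g_{0,\infty})^+(z)=-\frac1{(k-1)z}\int_0^zg(\tau)\sum_{j=0}^{k-2}\left(\frac\tau z\right)^jd\tau .
\end{equation}
Let $|z|\le1$. Integrate along the segment from $0$ to $x+i|z|$ and then vertically to $z$, so that $|\tau|\le2|z|$. On the first segment $g$ is bounded. On the second we use $g(\tau)\ll|\tau|(\im\tau)^{-(k+1)/2}$, which expresses the boundedness of $y^{(k+1)/2}g|_kS$. Hence \eqref{s} is $O(y^{(1-k)/2})$, and Lemma \ref{lem:disc} applies.

In iii) we have $p^\delta=(J_\infty-J_0)(v_{\delta0}|_{2-k}\delta)$. The argument is a multiple of $u^{k-2}$ by \eqref{v}, and \eqref{JK} with $\tau=0$ gives $(J_\infty-J_0)[(-u)^{k-2}]=1/((k-1)z)$.
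\end{proof}

We also need $C^g_{a,b}$ for $g\in S_k^+$ and $a\ne b$. It is defined by the same integral as $C^h_{a,b}$, along a simple path in $\HH$ that separates $z$ from the arc $[a,b]$. The pole of the kernel prevents it from being a symbol.

\begin{lemma}\label{lem:C}
The family $C^g$ is equivariant, $\sigma C^g_{a,b}=Q^g_{a,b}$, and
\begin{equation}\label{defect}
C^g_{a,b}+C^g_{b,c}=C^g_{a,c}\quad\text{for $b$ inside $[a,c]$},\qquad C^g_{a,b}+C^g_{b,a}=\frac{2\pi i}{k-1}\,g .
\end{equation}
For $\delta\in\G$, the function $(C^g_{\delta0,\delta\infty}|_k\delta)^+$ is bounded for $x\le0$, and $(C^g_{\delta\infty,\delta0}|_k\delta)^+$ is bounded for $x\ge0$.
\end{lemma}

\begin{proof}
The first two claims follow as above, and \eqref{defect} is the residue theorem. The holomorphic parts in question are integrals of $(g|_k\delta)K_\infty$. We may take them along the rays $\arg\tau=\pi/4$ and $\arg\tau=3\pi/4$ respectively, where $|\tau-z|\ge|\tau|/\sqrt2$.
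\end{proof}

\begin{lemma}\label{lem:level1}
Let $\G'=\G$ and $f,g\in S_k$. With $h(\tau)=f(-\tau)$ and $v_\infty=k-1$, we have
\[
\widehat r_{f,2}=C^h_{0,\infty},\qquad\widehat s_g=-D^g_{0,\infty},\qquad\widehat e_k=B^v_{0,\infty}.
\]
\end{lemma}

\begin{proof}
Interchanging the integrations in $r_{f,2}$ and then putting $\tau=-1/w$, we find
\[
r_{f,2}(z)=\frac1{k-1}\int_0^{i\infty}\frac{f(\tau)\tau^{k-1}}{1-\tau z}\,d\tau=\frac1{k-1}\int_0^{i\infty}\frac{f(w)}{w+z}\,dw=(C^h_{0,\infty})^+(z).
\]
The non-holomorphic parts agree because $Q^h_{0,\infty}(u)=-r_f(-u)$. The second identity follows from \eqref{s} and $Q^g_{0,\infty}=r_g$, and the third from $J_\infty[k-1]=(2iy)^{1-k}$.
\end{proof}

\section{Farey arcs and Osgood's condition}\label{sec:farey}

A \emph{Farey arc} is an arc $I$ contained in one of $[\infty,-1]$, $[-1,0]$, $[0,1]$, $[1,\infty]$, with endpoints $r/c$ and $r'/d$ satisfying $rd-r'c=\pm1$. We put
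\[
\|I\|:=\max(|r|,|c|,|r'|,|d|),\qquad\om[I]:=\om\left(\|I\|^{-2}\right).
\]
If $I\subset[0,1]$ and $0<c\le d$, then $\|I\|=d$, and the length of $I$ is $|I|=1/(cd)$. Thus $\om[I]$ is small compared with $|I|$ when the two denominators are of very different size.

\begin{proposition}\label{prop:farey}
Let $\om$ be a gauge.
\begin{enumerate}
\item[i)] If \eqref{osgood} holds, then each Farey arc has finite partitions into Farey arcs $I_j$ for which $\sum_j\om[I_j]$ is arbitrarily small.
\item[ii)] If \eqref{osgood} fails, then there is a set $X\subset[0,1]$ of positive measure with $|X\cap I|\ll\om[I]$ for all Farey arcs $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $u\mapsto-u$ and $u\mapsto1/u$ preserve $\|I\|$, so we consider only arcs in $[0,1]$. The function $\varphi(t):=e^{2t}\om(e^{-2t})$ is non-decreasing for $t\ge0$, and \eqref{osgood} says that $\int_0^\infty dt/\varphi(t)=\infty$.

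i) Let $\kappa(I)$ be the infimum of $\sum_j\om[I_j]$ over the finite partitions of $I$ into Farey arcs, and set
\[
\alpha(t):=\max\left\{\kappa(I)/|I|;\ \|I\|\le e^t\right\}.
\]
This function is non-decreasing, and the trivial partition shows that $\alpha\le\varphi$. We must prove that $\alpha=0$. We first claim that, for all $t,\rho\ge0$,
\begin{equation}\label{renewal}
\alpha(t)\le\int_0^\rho\alpha(t+s+1)e^{-s}\,ds+4e^{-2\rho}\varphi(t+\rho).
\end{equation}
Let $I$ have endpoints $r/c$ and $r'/d$ with $c\le d\le e^t$. Put $d_j:=d+jc$ and $s_j:=\log(d_j/d)$, so that $s_{j+1}-s_j\le\log2$. Let $n$ be maximal with $s_n\le\rho$. The points $(r'+jr)/d_j$, $0\le j\le n$, divide $I$ into Farey arcs $I_0,\dots,I_{n-1},I'$, where $I_j$ has denominators $d_j,d_{j+1}$ and $I'$ has denominators $c,d_n$. Since $|I_j|/|I|=d/d_j-d/d_{j+1}$, we have
\[
\frac{\kappa(I_j)}{|I|}\le\alpha(t+s_{j+1})\int_{s_j}^{s_{j+1}}e^{-s}ds,\qquad\frac{\kappa(I')}{|I|}\le cd\,\om(d_n^{-2})\le e^{-2s_n}\varphi(t+\rho).
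\]
Adding these and using $s_n>\rho-\log2$ proves \eqref{renewal}.

Suppose that $\alpha(t_0)>0$. For $t\ge t_0$, define $\rho=\rho(t)>0$ by
\[
e^{-\rho}=\frac{\alpha(t)}{16\,\varphi(t)},
\]
and let $E$ be the set of $t\ge t_0$ with $\varphi(t+\rho(t))>2\varphi(t)$. If $t<t'$ lie in $E$ and both $\varphi(t)$ and $\varphi(t')$ lie in $[2^j,2^{j+1})$, then $\varphi(t')<\varphi(t+\rho(t))$. Therefore $t'-t<\rho(t)\le\log(2^{j+5}/\alpha(t_0))$. Summing over $j$, we see that $\int_Edt/\varphi(t)<\infty$.

For $t\ge t_0$ outside $E$, inequality \eqref{renewal} gives
\begin{equation}\label{gain}
\int_0^\rho\bigl(\alpha(t+s+1)-\alpha(t)\bigr)e^{-s}ds\ge e^{-\rho}\alpha(t)-8e^{-2\rho}\varphi(t)=\tfrac12e^{-\rho}\alpha(t).
\end{equation}
We deduce that
\[
\Lambda(t):=\int_0^\infty\left(\frac1{\alpha(t)}-\frac1{\alpha(t+s+1)}\right)e^{-s}ds\ge\frac{e^{-\rho}}{4\alpha(t)}=\frac1{64\,\varphi(t)} .
\]
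Indeed, if $\alpha(t+\rho+1)\le2\alpha(t)$, this follows on dividing \eqref{gain} by $2\alpha(t)^2$. Otherwise the bracket is at least $1/(2\alpha(t))$ for all $s\ge\rho$, which also suffices. On the other hand, $1/\alpha$ is positive and non-increasing, so
\[
\int_{t_0}^\infty\Lambda(t)\,dt\le\frac1{\alpha(t_0)}\int_0^\infty(s+1)e^{-s}ds<\infty .
\]
Thus $\int_{t_0}^\infty dt/\varphi(t)<\infty$, contrary to \eqref{osgood}.

ii) We argue as in the convergence case of Khinchin's theorem. The series $\sum_{c\ge1}1/(c\,\varphi(\log c))$ converges. For large $A$, the set $X$ of those $u\in[0,1]$ with
\[
\left|u-\frac rc\right|\ge\frac1{Ac^2\varphi(\log c)}\qquad\text{for all }\frac rc\in[0,1]
\]
therefore has positive measure. If $I$ has denominators $c\le d$ and meets $X$, then $d/c\le A\varphi(\log c)\le A\varphi(\log d)$. This says that $|I|\le A\,\om[I]$.
\end{proof}

\section{A mock Eichler-Shimura isomorphism with growth conditions}\label{sec:ES}

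In view of Lemma \ref{lem:level1}, the two theorems of this section contain Theorem \ref{thm:A}.

\begin{theorem}\label{thm:rigid}
Suppose that the gauge $\om$ satisfies \eqref{osgood}. For $k\ge4$, the elements of $W^\om_{k,2}(\G')$ are exactly the symbols $C^h+B^v$ with $h\in S_k^-$. For $k=2,3$, they are exactly the symbols $C^h$. In all cases $\sigma$ is injective on $W^\om_{k,2}(\G')$.
\end{theorem}

\begin{proof}
The listed symbols lie in $W^\om_{k,2}(\G')$ by Proposition \ref{prop:lifts}, and $\sigma$ is injective on them by Theorem \ref{thm:ES}. Conversely, let $P\in W^\om_{k,2}(\G')$. After subtracting some $C^h$, we may assume that $\sigma P=Q^g+Q^v$ with $g\in S_k^+$.

By Proposition \ref{prop:farey} there are finite partitions $\mathcal C_n$ of $\PP(\R)$ into Farey arcs such that $\sum_{I\in\mathcal C_n}\om[I]\to0$ and each cusp is an endpoint for all large $n$. Then $\min_{I\in\mathcal C_n}\|I\|\to\infty$. For $I=[a,b]$ we write $P_I:=P_{a,b}$, and likewise for other families.

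Fix $z\in\HH$; implied constants may depend on $z$. Given $I\in\mathcal C_n$, let $l$ be an endpoint at which the maximum defining $\|I\|$ is attained, and let $s$ be the other endpoint. Choose $\delta\in\G$ with $\delta\infty=l$ and $\delta0=s$. Then $\im(\delta^{-1}z)\asymp\|I\|^{-2}$. By \eqref{J} and the growth condition, for large $n$,
\[
(P_I-J_l\sigma P_I)(z)=\pm\,(p^\delta|_k\delta^{-1})(z)\ll\om[I].
\]
Also, for large $n$, the geodesic joining $s$ and $l$ separates $z$ from $I$, for every $I\in\mathcal C_n$. Hence Lemma \ref{lem:C} applies at $\delta^{-1}z$ and gives
\[
(C^g_I-J_lQ^g_I)(z)\ll\|I\|^{-k}\ll\om[I].
\]
Finally, the definition of $B^v$ gives
\[
(B^v_I-J_lQ^v_I)(z)=-\int_I\frac{v_s(u)}{(z-u)^k}\,du .
\]
Let $\theta_n$ be the function that equals $v_s$ on each $I\in\mathcal C_n$. We subtract the last two formulas from the first and sum over the arcs contained in $[a,b]$. By \eqref{defect}, for all cusps $a\ne b$,
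\begin{equation}\label{limit}
\left(P_{a,b}-C^g_{a,b}-B^v_{a,b}\right)(z)=\lim_{n\to\infty}\int_{[a,b]}\frac{\theta_n(u)}{(z-u)^k}\,du .
\end{equation}

If $s=r/c$, then $|cu-r|\le|u+i|/\|I\|$ on $I$. This is clear for $I\subset[0,1]$ and follows by symmetry in general. By \eqref{v} we obtain $\theta_n(u)\ll(|u+i|/\|I\|)^{k-2}$ on $I$. So the right side of \eqref{limit} vanishes if $k\ge3$.

If $k=2$, the $\theta_n$ are uniformly bounded, and a subsequence has a weak-$*$ limit $\theta\in L^\infty(\R)$. The left side of \eqref{limit} is equivariant. Hence, for $\g\in\G'$ and rational $a<b$,
\[
\int_a^b\frac{\theta(\g u)-\theta(u)}{(z-u)^2}\,du=0\qquad(z\in\HH).
\]
Multiplying by $z^2$ and letting $z\to i\infty$ shows that $\theta$ is $\G'$-invariant almost everywhere. Its Poisson integral is then a bounded harmonic function on $\G'\backslash\HH$, so $\theta$ is constant. Replacing $v$ by $v-\theta$ leaves $Q^v$ unchanged and adds $\theta\int_{[a,b]}(z-u)^{-2}du$ to $B^v_{a,b}$.

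In all weights we may therefore assume that $P_{a,b}=C^g_{a,b}+B^v_{a,b}$. Adding the same identity for $(b,a)$ and using \eqref{defect}, we get $g=0$. Thus $P=B^v$. If $v\neq0$, then Proposition \ref{prop:lifts} iii) on the imaginary axis gives $y^{k/2-1}\ll\om(y)$. For $k\le3$ this contradicts \eqref{osgood}.
\end{proof}

\begin{remark}
The proof shows that $P_{a,b}=\lim_n\sum_IJ_l\sigma P_I$, where $I$ runs over the arcs of $\mathcal C_n$ in $[a,b]$. This computes $\widehat r_{f,2}$ from the polynomial $r_f$ alone.
\end{remark}

\begin{theorem}\label{thm:sharp}
Suppose that the gauge $\om$ does not satisfy \eqref{osgood}.
\begin{enumerate}
\item[i)] For $k\ge3$, the kernel of $\sigma$ on $W^\om_{k,2}(\G')$ has infinite dimension. For $k=2$ this holds when $\om(y)=y(\beta+\log(1/y))^\beta$ with $\beta>2$.
\item[ii)] For $k\ge4$, the map $\sigma:W^\om_{k,2}(\G')\to W_{k-2}(\G')$ is surjective.
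\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be as in Proposition \ref{prop:farey}, and let $\mu$ be a real measure with bounded density supported on $X$. For $\zeta\in\HH$ put
\[
\phi_\zeta(z):=\frac{(\im\zeta)^{k/2}}{(z-\bar\zeta)^k},\qquad R(z,\zeta):=y^{k/2}|\phi_\zeta(z)|=\left(2\cosh\tfrac12\dist(z,\zeta)\right)^{-k}.
\]
For a finite linear combination $\phi$ of the $\phi_\zeta$, consider the equivariant family
\[
G_{a,b}:=\sum_{\g\in\G'}\mu(\g[a,b])\,\phi|_k\g .
\]
We first estimate it. For $\g\in\G$ write $\zeta_\g:=\g^{-1}i$. If $\re\zeta_\g<0$, then $I=\g[0,\infty]$ is a Farey arc with $\|I\|^{-2}\le2\im\zeta_\g$. If $\re\zeta_\g>0$, the same is true of the complementary arc. If $\re\zeta_\g=0$, then $\zeta_\g=i$. Since $\mu(I)\ll\om[I]$, we get, for $\delta\in\G$,
\begin{equation}\label{Gbound}
y^{k/2}\,G_{\delta0,\delta\infty}|_k\delta\,(z)\ll\sum_{\g\in\G}\om(\im\zeta_\g)R(z,\zeta_\g)+|\mu(\R)|\sum_{\re\zeta_\g>0}R(z,\zeta_\g).
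\end{equation}
Comparison with an integral over disjoint hyperbolic discs of fixed radius about the points of $\G i$ bounds the first sum by a multiple of
\begin{equation}\label{Gint}
\int_0^2\om(\eta)\frac{(y\eta)^{k/2}}{(y+\eta)^{k-1}}\frac{d\eta}{\eta^2}.
\end{equation}
This is at most $\om(y)\int_0^\infty t^{k/2-2}(1+t)^{2-k}dt$, which is $O(\om(y))$ for $k\ge3$.

i) Choose $\mu\ne0$ with $\mu(\R)=0$. Then $\mu([a,b])$ is additive in $(a,b)$, so for $k\ge3$ the family $G$ is a holomorphic element of $W^\om_{k,2}(\G')$. For $k=2$ we carry out the construction with the gauge of exponent $\beta-1$. Then \eqref{Gint} is $O(y\log^\beta(2/y))$ for $y\le1$, which gives absolute convergence and the same conclusion.

It remains to find infinitely many independent $G$. Put $m_\g:=\mu(\g[0,\infty])$ and fix $\delta$ with $m_\delta\ne0$. As $\sum|I|^2$ converges over the Farey arcs in $[0,1]$, we have $\sum_\g|m_\g|^2<\infty$. Choose points $z_n\in\G i$ tending to a transcendental real number, with $\dist(z_m,z_n)\ge\max(m,n)$ for $m\ne n$. Evaluating $y^{k/2}G^\delta$ at $z_n$ for $\phi=\phi_{\delta z_m}$ gives
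\[
A_{mn}:=(\im z_n)^{k/2}\sum_{\g\in\G'\delta}m_\g\,(\phi_{\delta z_m}|_k\g)(z_n).
\]
The terms have absolute value $|m_\g|R(\g z_n,\delta z_m)$, and $\sum_{\g\in\G}R(\g z_n,\delta z_m)^2$ is a finite constant. By the Cauchy-Schwarz inequality the series converges uniformly in $m$ and $n$. Each term with $\g\ne\pm\delta$ tends to $0$ as $m,n\to\infty$, because $\g z_n$ and $\delta z_m$ have different limits. Hence $|A_{nn}|$ has a positive limit, while $A_{mn}\to0$ for $m\ne n$. So $(A_{mn})$ has invertible submatrices of every size.

ii) By Theorem \ref{thm:ES} and Proposition \ref{prop:lifts}, it suffices to lift $Q^g$ for $g\in S_k^+$. The series $\sum_{\g\in\G'}\phi_\zeta|_k\g$ are non-zero multiples of the reproducing kernels of $S_k^+$, so they span that space. Choose $\mu$ and $\phi$ with
\[
\mu(\R)=1,\qquad\sum_{\g\in\G'}\phi|_k\g=\frac{2\pi i}{k-1}\,g .
\]
Then $G$ satisfies the same relations \eqref{defect} as $C^g$. Therefore $P:=C^g-G$, with $P_{a,a}:=0$, is a symbol, and $\sigma P=Q^g$.

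Let $x\le0$ and $y\le1$. For $\re\zeta_\g>0$ we have $|z-\bar\zeta_\g|^2\ge y^2+|\zeta_\g|^2$. If $\mathbf u,\mathbf v$ are the rows of $\g^{-1}$, then $k\ge4$ implies
\[
R(z,\zeta_\g)\le\left(\frac{y\im\zeta_\g}{y^2+|\zeta_\g|^2}\right)^2=\frac{y^2}{(|\mathbf u|^2+y^2|\mathbf v|^2)^2}.
\]
For given $\mathbf u$, the second rows can be listed as $\mathbf v=\mathbf v_0+n\mathbf u$ with $|\mathbf v|\ge|n||\mathbf u|/2$. The second sum in \eqref{Gbound} is thus at most
\[
\sum_{\mathbf u\ne0}|\mathbf u|^{-4}\sum_{n\in\Z}\frac{y^2}{(1+y^2n^2/4)^2}\ll y\ll\om(y).
\]
With Lemma \ref{lem:C} this gives $y^{k/2}p^\delta\ll\om(y)$ for $x\le0$. For $x\ge0$ we write $P^\delta=-P_{\delta\infty,\delta0}|_k\delta$ and argue in the same way, with the signs of the real parts reversed.
\end{proof}

\section{Hecke operators on mock period functions}\label{sec:hecke}

In this section $\G'=\G_1(N)$. Let $\Delta_n$ be the set of integral matrices of determinant $n$ whose first column is congruent to $\binom10$ modulo $N$. We put
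\[
(P|T_n)_{a,b}:=n^{k/2-1}\sum_{M\in\G'\backslash\Delta_n}P_{Ma,Mb}|M,
\]
with the action $|_k$ on $\mathcal V_k$ and $|_{2-k}$ on $V_{k-2}$, and similarly for equivariant families indexed by one cusp. These operators commute with $\sigma$ and with each other \cite[Chapter 3]{Sh}. The generalized eigenspace of a system of eigenvalues $\lambda=(\lambda_n)$ consists of the elements killed by a power of the ideal generated by all $T_n-\lambda_n$.

Fix a prime $\ell\equiv1\pmod N$. For any $\delta\in\G$, the matrices
\begin{equation}\label{reps}
\delta\mat1{Nj}0\ell\delta^{-1}\quad(0\le j<\ell),\qquad\delta\mat\ell001\delta^{-1}
\end{equation}
represent $\G'\backslash\Delta_\ell$. They show that $T_\ell$ multiplies each family $v$ by $1+\ell^{k-1}$. By Deligne's bound \cite{De}, this number is not an eigenvalue of $T_\ell$ on $S_k^+$.

Let $\mathcal E$ be the space of all $C^h+D^g+B^v$ with $h\in S_k^-$ and $g\in S_k^+$, where $v=0$ if $k=2$. It lies in $W^o_{k,2}(\G')$ by Proposition \ref{prop:lifts}. By \eqref{J} and \eqref{equiv}, the maps $h\mapsto C^h$, $g\mapsto D^g$ and $v\mapsto B^v$ commute with the $T_n$. So does the isomorphism $f(\tau)\mapsto f(-\tau)$ from $S_k^+$ to $S_k^-$. Hence a system $\lambda$ occurring in $\mathcal E$ either occurs in $S_k^+$, or else $k\ge3$ and $\lambda_\ell=1+\ell^{k-1}$. Let $W^{\rm cl}_{k,2}(\G')$ be the sum of the generalized eigenspaces of $W_{k,2}(\G')$ for the systems occurring in $\mathcal E$. For $N=1$ we have $v|T_n=(\sum_{d\mid n}d^{k-1})v$, so this agrees with the definition in the introduction.

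\begin{theorem}\label{thm:hecke}
For $\G'=\G_1(N)$ and $k\ge2$, we have $W^{\rm cl}_{k,2}(\G')\cap W^o_{k,2}(\G')=\mathcal E$. For $k\ge3$, the map $\sigma$ is a Hecke equivariant isomorphism of this space onto $W_{k-2}(\G')$.
\end{theorem}

The proof needs two lemmas. Let $\mathcal H$ be the space of equivariant families $H=(H_a)$ of holomorphic functions on $\HH$ such that $H_{\delta\infty}|_k\delta$ is bounded as $y\to\infty$, for all $\delta\in\G$. Let $\mathcal H_0$ be the subspace on which the constant terms of all these periodic functions vanish. The map $(\partial H)_{a,b}:=H_a-H_b$ commutes with the $T_n$. Its kernel is $M_k(\G')$ on $\mathcal H$ and $S_k^+$ on $\mathcal H_0$.

\begin{lemma}\label{lem:prim}
Each symbol $G$ with holomorphic values equals $\partial H$ for some $H\in\mathcal H$.
\end{lemma}

\begin{proof}
The problem can be solved locally on the compact modular curve $Y$ of $\G'$. Near a cusp $b$, take $H_a=G_{a,b}$. Near a point of $\HH$, let $H_a$ be the mean of $G_{a,\g\infty}$ over $\g$ in the finite stabilizer of that point. Extend by equivariance. Two local solutions differ by a section of the sheaf $\mathcal M_k$ of modular forms of weight $k$. By Serre duality (compare \cite[Section 3]{Bo}), $H^1(Y,\mathcal M_k)$ is dual to $S_{2-k}(\G')=0$. Hence there is a global solution.
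\end{proof}

Let $G\in W^o_{k,2}(\G')$ be holomorphic. Since $G^{\delta S}=-G^\delta|_kS$, the function $y^{k/2}G^\delta(z)$ tends to $0$ as $z$ leaves the compact subsets of $\HH$. By additivity this holds for every $y^{k/2}G_{a,b}$. In particular, the holomorphic elements of $W^o_{k,2}(\G')$ form a Hecke stable space.

Put $\hgt_{\delta\infty}(w):=\im(\delta^{-1}w)$ for $\delta\in\G$. If $\hgt_\infty(w)$ and $\hgt_{r/c}(w)$ are at least $\eta>0$, where $0\le r<c$, then $c\le1/\eta$ and $w$ lies in a compact set depending only on $\eta$. Thus the triples $(a,b,w)$ with $a\neq b$ and $\hgt_a(w),\hgt_b(w)\ge\eta$ form a compact set modulo $\G'$. It follows that, uniformly for such triples,
\begin{equation}\label{near}
y^{k/2}G_{a,b}(z)\to0\qquad\text{as }\dist(z,w)\to\infty .
\end{equation}

We use this to attach approximate automorphic forms to $H\in\mathcal H_0$. Let $\mathcal A(w)$ be the finite non-empty set of cusps $a$ with $\hgt_a(w)\ge1/2$. For $t>0$ and $\rho\in\SL(\R)$, define
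\[
\Psi_t[H](\rho):=\frac1{\#\mathcal A(\rho(ie^t))}\sum_{a\in\mathcal A(\rho(ie^t))}(H_a|_k\rho)(i).
\]
This is a measurable function on $\G'\backslash\SL(\R)$. It is bounded, because $\hgt_a(\rho i)\ge e^{-t}/2$ in each term. For $f\in S_k^+$ it is the usual lift $\rho\mapsto(f|_k\rho)(i)$, by means of which we view $S_k^+$ inside $L^2(\G'\backslash\SL(\R))$. The Hecke operators extend to this space by
\[
(\Psi|T_n)(\rho):=n^{k/2-1}\sum_{M\in\G'\backslash\Delta_n}\Psi(n^{-1/2}M\rho).
\]

\begin{lemma}\label{lem:approx}
If $H\in\mathcal H_0$ and $\partial H\in W^o_{k,2}(\G')$, then $\Psi_t[H]|T_n-\Psi_t[H|T_n]\to0$ uniformly as $t\to\infty$, for each $n$.
\end{lemma}

\begin{proof}
Let $w=\rho(ie^t)$, $a\in\mathcal A(w)$ and $M\in\Delta_n$. Then $\hgt_{Ma}(Mw)\ge\hgt_a(w)/n$, as one sees by moving $a$ and $Ma$ to $\infty$ with elements of $\G$. Apply \eqref{near} to the triples $(b,Ma,Mw)$ with $b\in\mathcal A(Mw)$ and to $z=M\rho i$. Since $\dist(z,Mw)=t$, we get
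\[
\Psi_t[H](n^{-1/2}M\rho)=(H_{Ma}|_kM\rho)(i)+o(1),
\]
uniformly in $\rho$ and $a$. Now sum over $M$ and average over $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
The second assertion follows from the first and Theorem \ref{thm:ES}. Let $P$ lie in the intersection. Then $\sigma P\in\sigma\mathcal E$. For $k=2$ this holds because $T_\ell$ acts on $W_0(\G')/\sigma\mathcal E$ by $1+\ell$, which is not an eigenvalue on $\mathcal E$. So we may assume that $P$ is holomorphic. If $P\ne0$, then applying suitable operators $T_n-\lambda_n$ produces a non-zero holomorphic eigenvector $G\in W^o_{k,2}(\G')$ whose system $\lambda$ occurs in $\mathcal E$. We show that this is impossible.

Write $G=\partial H$ by Lemma \ref{lem:prim}. We may take $H\in\mathcal H_0$. For $k\ge3$ we subtract an Eisenstein series. For $k=2$ we replace $H$ by $H|(T_\ell-1-\ell)/(\lambda_\ell-1-\ell)$, since \eqref{reps} shows that $T_\ell$ multiplies all constant terms by $1+\ell$. Then
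\[
g_n:=H|(T_n-\lambda_n)\in S_k^+\qquad(n\ge1).
\]
Let $f_t$ be the orthogonal projection of $\Psi_t[H]$ to $S_k^+$. The projection commutes with $T_n$, because $T_n$ and its adjoint preserve $S_k^+$. By Lemma \ref{lem:approx}, $f_t|(T_n-\lambda_n)\to g_n$ for each $n$. As $S_k^+$ has finite dimension, any finite number of the equations $f|(T_n-\lambda_n)=g_n$ have a common solution $f\in S_k^+$, and hence so do all of them. Subtracting it, we may assume that $H|T_n=\lambda_nH$ for all $n$.

We next arrange that $H_\infty=0$. Suppose first that $\lambda$ occurs in $S_k^+$, so that $f:=\sum\lambda_nq^n\in S_k^+$. Write $H_\infty=\sum_{n\ge1}c_nq^n$. As for modular forms, the standard coset representatives show that $q$ has coefficient $c_n$ in $(H|T_n)_\infty$. Thus $H_\infty=c_1f$, and we subtract $c_1f$ from $H$. In the remaining case, $k\ge3$ and
\[
\lambda_\ell=1+\ell^{k-1}>\ell^{k/2-1}(\ell+1).
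\]
The right side is the norm of $T_\ell$ on bounded functions. So Lemma \ref{lem:approx} forces $\Psi_t[H]\to0$ uniformly. But for upper triangular $\rho$ and large $t$ we have $\Psi_t[H](\rho)=(H_\infty|_k\rho)(i)$. Again $H_\infty=0$.

Finally, let $a$ be any cusp and let $\pi\in\G'$ be a parabolic element fixing it. Equivariance gives $H_{\pi^n\infty}=0$, so $H_a=G_{a,\pi^n\infty}$ for all $n$. If $a\neq\infty$, then \eqref{near} for the triples $(a,\pi^n\infty,\pi^ni)$ shows that this tends to $0$ pointwise. Hence $H=0$ and $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:hecke} and Lemma \ref{lem:level1}, only the last assertion remains. For $N=1$, a family in $\mathcal H_0$ is the same as a holomorphic $q$-series $H_\infty$ without constant term, with the usual action of $T_n$. Given an eigenform $f=\sum\lambda_nq^n\in S_k$ and any prime $p$, put
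\[
H^{(p)}(z):=\sum_{j\ge0}\lambda_{p^j}f(p^{j+1}z).
\]
The function $y^{k/2}H^{(p)}$ is bounded on $\HH$, since $y^{k/2}f$ is bounded and $\sum_j|\lambda_{p^j}|p^{-jk/2}<\infty$ by Deligne's bound. The recursion for the $\lambda_{p^j}$ gives $H^{(p)}|(T_p-\lambda_p)=f$, while $H^{(p)}|(T_{p'}-\lambda_{p'})=0$ for primes $p'\ne p$. Hence the functions $H^{(p)}|_k(S-1)\in W_{k,2}$ are $O(y^{-k/2})$ and have eigenvalues $\lambda_n$. They are linearly independent. Indeed, if $\sum c_pH^{(p)}\in S_k$, then $c_pf\in S_k|(T_p-\lambda_p)$, and $c_p=0$ because $T_p$ is self-adjoint.
\end{proof}

\section{Cohomological interpretation}

We return to $\G'=\G$ and even $k\ge4$. Put $\varepsilon(z):=y/|z+i|^2$ and $P^\circ:=P-J_{-i}\sigma P$, and define
\[
\mathcal V_k^\om:=\left\{P\in\mathcal V_k;\ y^{k/2}P^\circ(z)=O\bigl(\om(\varepsilon(z))\bigr)\text{ on }\HH\right\}.
\]
This is a $\G$-module, because $\varepsilon(\g z)\asymp\varepsilon(z)$ for fixed $\g$, and $(J_c-J_{-i})Q=O(|z+i|^{-k})$ for $\im c<0$. Let $H^1_p(\G,\mathcal V_k^\om)$ be the group of classes of cocycles that vanish on $T$.

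\begin{theorem}
Let $\om$ be a gauge with $\om(y)\to0$ as $y\to0$. If \eqref{osgood} holds, then the cocycles with $T\mapsto0$ and $S\mapsto\widehat r_{f,2}$ give an isomorphism
\[
S_k\cong H^1_p\left(\G,\mathcal V_k^\om\right).
\]
Otherwise this group has infinite dimension.
\end{theorem}

\begin{proof}
For $P\in W_{k,2}$, the difference $P^\circ-P^+$ is bounded and $P^\circ|_kS=-P^\circ$. Moreover, $\varepsilon(Sz)=\varepsilon(z)$, and $\varepsilon(z)\asymp y$ for $|z|\le1$. By Lemma \ref{lem:disc} we have $W_{k,2}\cap\mathcal V_k^\om=W^\om_{k,2}$. Evaluation at $S$ therefore identifies $H^1_p(\G,\mathcal V^\om_k)$ with the quotient of $W^\om_{k,2}$ by the functions $F|_k(S-1)$ with $F\in\mathcal V_k^\om$ periodic.

The function $y^{1-k}$ lies in $\mathcal V_k^\om$, since $(y^{1-k})^\circ$ is a multiple of $(z+i)^{1-k}$ and $k\ge4$. If $F\in\mathcal V^\om_k$ is periodic, then $\sigma F$ is constant, so $F$ becomes holomorphic after subtracting a multiple of $y^{1-k}$. It then vanishes, because $y^{k/2}F(z)=y^{k/2}F(z+n)\ll\om(\varepsilon(z+n))\to0$. Thus $H^1_p(\G,\mathcal V_k^\om)\cong W^\om_{k,2}/\C\,\widehat e_k$, and the claim follows from Theorem \ref{thm:A}.
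\end{proof}

\end{document}
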